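\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\prt}{\partial}
\newcommand{\ox}{\overline{x}}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Motion of both edges of dispersive shock waves in fully nonlinear
shallow-water theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dispersive shock waves produced by simple-wave pulses of general shape
in the Serre equations. The existing theory gives the trajectory of only one edge
of such a shock, the one that borders the smooth part of the pulse. Within the
Whitham theory we find the trajectory of the other edge, for elevations and for
depressions, to two orders in the amplitude beyond the Korteweg-de Vries
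approximation. The second of these is the first order at which the modulation
equations have no Riemann invariants. At this order we also correct the known
limiting velocities of the edges and the known law of motion of the soliton edge
of a depression. The latter law is obtained for any amplitude.
\end{abstract}

\maketitle

\section{Introduction}

A long pulse on shallow water steepens, breaks, and develops a dispersive shock
wave (DSW). This is an expanding region of oscillations with solitons at one edge
and small-amplitude waves at the other. Gurevich and Pitaevskii \cite{gp}
described it by Whitham's modulation equations \cite{whitham}. For the
Korteweg-de Vries (KdV) equation these have Riemann invariants, and the hodograph
method reduces them to the linear Euler-Poisson-Darboux (EPD) equation. The
motion of both edges is therefore known for pulses of either polarity
\cite{gkm,gke,tian,ek,ikp}.

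Waves of larger amplitude are modeled by the Serre equations \cite{serre}, whose
modulation system \cite{egs06,tgs} is not diagonalizable. El's method \cite{el},
together with the Gurevich-Meshcherkin condition \cite{gm}, has been used to find
the edge velocities for an initial step \cite{egs06} and the soliton amplitudes
produced by a hump \cite{egs08}. Ivanov and Kamchatnov \cite{ik} treated pulses
of general shape by the method of Ref.~\cite{k19}. They obtained the trajectory of
the small-amplitude edge for a positive pulse and of the soliton edge for a
negative one. For the opposite edges they found only the velocities at
$t\to\infty$.

The reason for this restriction is that the edge adjacent to the smooth wave is a
characteristic, whereas the edge adjacent to still water is driven by
characteristics that have crossed the whole DSW. As far as we know, the
restriction remains in the later developments of the method
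\cite{k20,k25,shaykin}. Marchant and Smyth \cite{ms} found the interior of the
DSW to one order beyond KdV, but only for a step. They used an asymptotic
transformation to the KdV equation, and such transformations are in general
obstructed at the next order \cite{hk}. There is also a second difficulty. Congy
{\it et al.} \cite{congy} derived the exact soliton limit of the Serre-Whitham
equations and showed that the conjugate wave number rule, on which the soliton
edge law of Ref.~\cite{ik} rests, fails at third order in the amplitude.

In this paper we find the two missing trajectories through third order, that is,
with two corrections to the KdV result. They are given by Eqs.~(\ref{poslaw}) and
(\ref{neglaw}). The main tool is an identity that connects the two edges of the
DSW and does not require Riemann invariants. We also correct the limiting
velocities and the soliton edge law of Ref.~\cite{ik}. All results are derived
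within the Whitham theory, and the expansions in the amplitude are formal.

\section{Serre equations and their modulation system}

We take the depth of still water and the acceleration of gravity equal to unity,
\begin{equation}
 h_t+(hu)_x=0,\qquad
 u_t+uu_x+h_x=\frac1{3h}\left[h^3(u_{xt}+uu_{xx}-u_x^2)\right]_x .
\end{equation}
The smooth part of the pulse is the simple wave
\begin{equation}\label{simple}
 u=2(c-1),\qquad x-v_+t=\ox(c),\qquad v_+=3c-2,\qquad c=\sqrt h,
\end{equation}
where $\ox(c)$ is inverse to the initial profile. The profile has no jumps, and
it breaks at its boundary with still water, where $\ox(1)=0$. As in
Ref.~\cite{ik}, we assume that the DSW is a single-phase solution of the Whitham
equations and that its edge adjacent to the simple wave is a characteristic. The
KdV solution has the latter property.

A periodic wave with velocity $V$ satisfies
\begin{equation}
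 u=V-\frac Qh,\qquad
 \frac{Q^2h_x^2}3=P(h)=-h^3+2Rh^2-2Sh+Q^2 .
\end{equation}
The roots of $P$ are $h_1\le h_2\le h_3$, and $Q,R,S$ are the Benjamin-Lighthill
constants \cite{bl}. We average the conservation laws with densities $h$, $hu$
and $\mathcal K=u-(h^3u_x)_x/(3h)$. The flux of $\mathcal K$ is
$u\mathcal K+h-u^2/2-h^2u_x^2/2$, and averaging the energy instead gives an
equivalent system \cite{congy}. On a periodic wave, flux minus $V$ times density
equals, respectively,
\[
 -Q,\qquad F=S-VQ,\qquad B=R-V^2/2 .
\]
Regard the action $\Theta=(Q/\sqrt3)\oint\sqrt P\,dh/h$ as a function of
$Y=(V,Q,B,F)$. Differentiation under the integral shows that the wavelength is
$L=-\prt_F\Theta$, and that the integrals of $h$, $hu$, $\mathcal K$ over a
period are $\prt_B\Theta$, $\prt_V\Theta$, $-\prt_Q\Theta$. The three averaged
laws and the conservation of waves thus take the well-known form
\cite{whitham,bnr}
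\begin{equation}\label{hess}
 D\frac{\prt\Theta}{\prt Y^a}=L\,g_{ab}\,\prt_xY^b,\qquad
 g=2\,dQ\,dB-2\,dV\,dF,\qquad D=\prt_t+V\prt_x .
\end{equation}

We pass to the variables
\begin{equation}
 \mu_0=V-2-\textstyle\sum_n\sqrt{h_n},\qquad
 \mu_i=V-2+\sum_n\sqrt{h_n}-2\sqrt{h_{4-i}},\quad i=1,2,3,
\end{equation}
which are built like the Riemann invariants for the nonlinear Schr\"odinger
equation \cite{pavlov}. In still water $\mu_0=-4$ and $\mu_{1,2,3}=0$. With
$w=z+2-V$, direct substitution gives
\begin{equation}
 \Pi(z)\equiv\prod_{i=0}^3(z-\mu_i)=(w^2-2R)^2+8Qw-8S,\qquad
 g=\sum_i g_i\,d\mu_i^2,\quad g_i=-\frac{\Pi'(\mu_i)}{32}.
\end{equation}
Moreover,
\begin{equation}\label{QW}
 \Theta=\frac{QW}{\sqrt3},\qquad L=\frac{4QJ}{\sqrt3},\qquad
 W=\int_{\mu_1}^{\mu_2}\!\sqrt\Pi\,dz,\qquad
 J=\int_{\mu_1}^{\mu_2}\!\frac{dz}{\sqrt\Pi}.
\end{equation}
Indeed, $J=K(m)/\sqrt{h_3-h_1}$ with $m=(h_3-h_2)/(h_3-h_1)$, so the second
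equality is the usual formula for the wavelength. The two sides of the first then
have the same derivative in $S$, and both vanish at $h_2=h_3$.

The function $W$ satisfies
$\prt_i\prt_jW=-(\prt_iW-\prt_jW)/[2(\mu_i-\mu_j)]$. This means that its Hessian
in the flat metric $g$ is diagonal in the coordinates $\mu_i$. Since
$\prt_FW=-4J$ and $\prt_F=-\sum_i(4g_i)^{-1}\prt_i$, the diagonal entries are
$16g_i\prt_iJ$. Let $\av\cdot$ be the average over $(\mu_1,\mu_2)$ with weight
$\Pi^{-1/2}$, and let $w_i=\mu_i+2-V$. Integration of $d[\sqrt\Pi/(z-\mu_i)]$
around this interval gives $\Pi'(\mu_i)\prt_iJ=J(\av{w^2}-w_i^2)$. As $Q$ is a
flat coordinate, the factor $Q$ in $\Theta$ adds to the Hessian only the
symmetrized product of $dQ$ and $dW$. Hence Eq.~(\ref{hess}) becomes
\begin{equation}\label{exact}
 \tfrac14\Pi'(\mu_i)\,\prt_x\mu_i=(\av{w^2}-w_i^2)D\mu_i
 +\sum_j(q_ip_j+p_iq_j)D\mu_j ,
\end{equation}
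where $q_i=\prt_i\ln Q=(2R-w_i^2)/(8Q)$ and $p_i=\av{\Pi/(z-\mu_i)}$. This form
of the modulation system is exact.

Now let the pulse have amplitude $\eps$ and length $\ell$, so that
$\mu_{1,2,3}=O(\eps)$ and $D=O(\eps/\ell)$. All $p_i$ are at most of order
$\eps^2$. For $i=0$ the coupling terms in Eq.~(\ref{exact}) are therefore
$O(\eps^4/\ell)$, and the corresponding characteristic crosses the DSW in a time
$O(\ell)$. Thus $\mu_0=-4+O(\eps^4)$, and the Gurevich-Meshcherkin condition
holds through third order. In particular $V=1+3\bmu/4$, where
$\bmu=(\mu_1+\mu_2+\mu_3)/3$.

From here on $(i,j,k)$ is a permutation of $(1,2,3)$. We introduce
\begin{equation}\label{rho}
 \rho_i=\mu_i+\frac{35}{27}\mu_i^3+(\mu_j-\mu_k)^2
 \left[\frac1{12}-\frac\bmu{48}+\frac{25}{144}(\mu_i-\bmu)\right]
\end{equation}
and write $\rho_{ij}=\rho_i-\rho_j$, $\prt_i=\prt/\prt\rho_i$ and
$f(z)=\prod_i(z-\rho_i)$. In these variables the remaining three equations have
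two properties, which are derived in the Appendix.

{\it (i)} Along the $i$th characteristic the form
\begin{equation}\label{sigma}
 \sigma_i=d\rho_i-\kappa\sum_{j\ne i}\Omega_{ij}\,d\rho_j,\qquad
 \Omega_{ij}=\rho_{jk}\left(\rho_{ik}-\frac{3\Phi}{\Phi_k}\right),\qquad
 \kappa=\frac{23}{54},
\end{equation}
vanishes. Here $\Phi=\av f$, $\Phi_k=\av{f/(z-\rho_k)}$, and the error in the
coefficients is $O(\eps^3)$.

{\it (ii)} With relative error $O(\eps^3)$ we have $V-1=\tU/N$ and $L=\tL/N$,
where
\begin{equation}\label{NUL}
\begin{gathered}
 N=1-\frac5{12}P_1-\frac{203}{144}P_2,\qquad
 \tU=\frac12P_1-\frac14P_2-\frac{389}{288}P_3,\\
 \tL=\frac2{\sqrt3}\int_{\rho_1}^{\rho_2}
 \Big(1-\frac{35}{36}z^2\Big)\frac{dz}{\sqrt{f(z)}},
\end{gathered}
\end{equation}
and $\sum_nP_n\zeta^n=\prod_i(1-\rho_i\zeta)^{-1/2}$. Each of $N,\tU,\tL$ is a
superposition of the functions $f(z)^{-1/2}$, so each solves the EPD equations
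\begin{equation}\label{epd}
 \prt_i\prt_j\chi=\frac{\prt_i\chi-\prt_j\chi}{2\rho_{ij}} .
\end{equation}

The terms containing $\kappa$ are needed only in the leading order. In this
order the averaging weight is $f^{-1/2}$, $\Theta=L\Phi$,
$\prt_k\Theta=-L\Phi_k/2$ and $\prt_iL=L(\av z-\rho_i)/(2\rho_{ij}\rho_{ik})$.
The action is translation invariant and homogeneous of degree $5/2$. It follows
that
\begin{equation}\label{sums}
 \sum_k\Phi_k=0,\qquad\sum_k\rho_k\Phi_k=-5\Phi,\qquad
 \prt_iL-\prt_jL=\frac{3\,\prt_k\Theta}{\rho_{ij}\rho_{ik}\rho_{jk}} .
\end{equation}
With $m=\rho_{21}/\rho_{31}$, all ratios in Eq.~(\ref{sigma}) are expressed
through one function $y(m)$:
\begin{equation}\label{y}
 \frac\Phi{\Phi_1}=\frac{\rho_{31}}5\,[m+(1-m)y],\qquad
 y=-\frac{\Phi_3}{\Phi_1}=\frac{(2-m)E(m)-2(1-m)K(m)}{(1+m)E(m)-(1-m)K(m)} .
\end{equation}
For $0<m<1$ it obeys
\begin{equation}\label{bounds}
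 m/4+3m^2/32<y<m/4+m^2/4 .
\end{equation}
To see this, note that $y=m/4+3m^2/32+23m^3/512+\dots$ annihilates the expression
$2m(1-m)y'-m+2y-(1-m)y^2$. On the function $m/4+am^2$ this expression equals
$m^2[6a-\frac12-4am-(1-m)(\frac14+am)^2]$. It is negative for $a=3/32$ and
positive for $a=1/4$, so the graph of $y$ cannot cross either parabola. Since
also $y(1)=1/2$, all $\Omega_{ij}$ stay bounded up to the edges.

\section{Relation between the edges}

We count waves by the function $\theta$ defined by $dx=V\,dt+L\,d\theta$, with
$\theta=0$ at the soliton edge. Put
\begin{equation}
 \psi=x-Vt-L\theta,\qquad \Psi=N\psi=(x-t)N-t\tU-\theta\tL .
\end{equation}
Let $E_i$ be the derivative of the last expression with respect to $\rho_i$ at
fixed $x,t,\theta$. Then
\begin{equation}\label{dpsi}
 d\psi=-t\,dV-\theta\,dL,\qquad d\Psi=\sum_iE_i\,d\rho_i .
\end{equation}
With the notation $\xi_i=N(\prt_iV\,dt+\prt_iL\,d\theta)$, Eq.~(\ref{epd}) gives
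\begin{equation}\label{dE}
 dE_i\wedge d\rho_i=d\rho_i\wedge\xi_i
 +\sum_{j\ne i}\frac{E_i-E_j}{2\rho_{ij}}\,d\rho_j\wedge d\rho_i .
\end{equation}

The Whitham equations are $\sigma_i\wedge(dx-v_i\,dt)=0$, where $v_i$ are the
characteristic velocities. The right eigenvectors dual to the $\sigma_i$ are
$X_i=\prt_i+\kappa\sum_j\Omega_{ji}\prt_j$. Conservation of waves implies
$(v_i-V)X_iL=-LX_iV$, so $dx-v_i\,dt$ is proportional to
$\xi_i+\kappa\sum_j\Omega_{ji}\xi_j$. To our accuracy the equations are therefore
\begin{equation}\label{wh}
 d\rho_i\wedge\xi_i=\kappa\sum_{j\ne i}
 \left(\Omega_{ij}\,d\rho_j\wedge\xi_i-\Omega_{ji}\,d\rho_i\wedge\xi_j\right).
\end{equation}

Take a parameter $\la$ lying above all three $\rho_i$ or below all three, and
define
\begin{equation}
 \Lambda=\sum_ib_iE_i\,d\rho_i,\qquad
 b_i=\frac{\sqrt{|f(\la)|}}{|\la-\rho_i|}.
\end{equation}
This form is a hodograph analogue of the generating conservation law of the KdV
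modulation theory \cite{ffm}. Because $\prt_jb_i=(b_j-b_i)/(2\rho_{ij})$, all
undifferentiated $E_i$ cancel in $d\Lambda$, and Eqs.~(\ref{dE}), (\ref{wh})
leave
\[
 d\Lambda=\kappa\sum_{i\ne j}(b_i-b_j)\,\Omega_{ij}\,d\rho_j\wedge\xi_i .
\]
On the right we may use the KdV approximation, in which $N=1$, $\prt_iV=1/4$ and
$d\rho_j\wedge\xi_j=0$. Then
$d\rho_j\wedge\xi_i=(\prt_iL-\prt_jL)\,d\rho_j\wedge d\theta$, and the $(i,j)$
term equals
\[
 -\frac{3\kappa L}{2\sqrt{|f(\la)|}}\,(\la-\rho_k)
 \Big(\Phi_k-\frac{3\Phi}{\rho_{ik}}\Big)\,d\rho_j\wedge d\theta .
\]
Summing over $i$ with the help of Eq.~(\ref{sums}), we obtain
\begin{equation}\label{master}
 d\Lambda=-3\kappa\,\beta\wedge d\theta,\qquad
 \beta=\frac1{\sqrt{|f(\la)|}}\sum_j
 \left[\Theta+(\la-\rho_j)\prt_j\Theta\right]d\rho_j .
\end{equation}

The right-hand side is to be evaluated on the KdV solution, which is known
\cite{gke,ek,ikp}. In it one variable $\rho_k$ vanishes and the other two,
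$\rho_i\le\rho_j$, serve as coordinates. We have $(i,j,k)=(2,3,1)$ for a positive
pulse and $(1,2,3)$ for a negative one. In the simple wave the nonzero variable
(\ref{rho}) has a value $r$ related to $c$ by
\begin{equation}\label{cr}
 c=1+r/4-35r^3/108 ,
\end{equation}
and we write $\ox(r)$ for the branch of $\ox$ that breaks. In this notation the
KdV solution is
\begin{equation}\label{kdv}
 \Psi^{(0)}=\frac1\pi\int_{\rho_i}^{\rho_j}
 \frac{A(z)\,dz}{\sqrt{(z-\rho_i)(\rho_j-z)}},\qquad
 A(z)=\frac12\int_0^1\frac{\ox(zs)\,ds}{\sqrt{1-s}} .
\end{equation}
By Eqs.~(\ref{dpsi}) and (\ref{sums}) its phase is
$\theta=-\rho_{ij}\rho_i\rho_j(\prt_i-\prt_j)\Psi^{(0)}/(3\prt_k\Theta)$. In
particular $L\theta\to0$ at the soliton edge.

We integrate Eq.~(\ref{master}) over the triangle $T_\la$ in which
$\rho_i\le\rho_j$ both lie between $0$ and $\la$. Two of its sides are the edges
of the DSW. On the third side one of the variables equals $\la$, and $\Lambda$
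gives no contribution. Since $\theta=0$ at the soliton edge and $\beta=0$ at the
small-amplitude edge, integration by parts replaces $\beta\wedge d\theta$ by
$\theta\,d\beta$, with the finite part taken at the third side. Put
$H=(\la-\rho_i)(\la-\rho_j)$. The relation
$\prt_i\prt_j\Theta=-(\prt_i\Theta-\prt_j\Theta)/(2\rho_{ij})$ and
Eq.~(\ref{sums}) give
\[
 d\beta=-\frac{\rho_{ij}\,\prt_k\Theta}{2|\la|^{1/2}H^{3/2}}
 \Big(\la-\frac{3\Phi}{\Phi_k}\Big)\,d\rho_i\wedge d\rho_j .
\]
The identity $\rho_{ij}^2H^{-3/2}=-4\prt_\la^2\sqrt H$ turns the finite part into
derivatives of convergent integrals. Stokes' theorem now yields
\begin{equation}\label{stokes}
 \int_{\rm sol}\Lambda-\int_{\rm lin}\Lambda=\frac\la{\sqrt{|\la|}}\,
 \mathcal N(\la),\qquad
 \mathcal N=\frac{23}{27}\left[I_0''(\la)-\frac3\la I_1''(\la)\right],
\end{equation}
where
\begin{equation}\label{In}
 I_n(\la)=\iint_{T_\la}\rho_i\rho_j\Big(\frac\Phi{\Phi_k}\Big)^n\sqrt H\;
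 (\prt_i-\prt_j)\Psi^{(0)}\,d\rho_i\,d\rho_j .
\end{equation}
The line integrals run from the breaking point along the soliton edge and the
small-amplitude edge. Equation (\ref{stokes}) determines either edge from the
other, and the corrections to the solution inside the DSW are not needed.

\section{Positive pulse}

Here the small-amplitude edge borders the simple wave, so that $\rho_1=\rho_2$
and $\rho_3=r$ on it. By Eq.~(\ref{y}), $\Omega_{13}=0$ at $m=0$. Hence $\rho_1$
keeps its initial value zero along this edge, and the wave number is
\begin{equation}\label{kr}
 k=\frac{2\pi}L=\sqrt{3r}\,N,\qquad N=1-\frac5{24}r-\frac{203}{384}r^2 .
\end{equation}
In terms of $\mu=4(c-1)$ this reads $k^2=3\mu(1-5\mu/12+61\mu^2/216)$. The same
series follows from the closed-form solution \cite{egs06,ik} of El's equation
$d\omega=v_+dk$ for the frequency $\omega=kV$.

Along the edge $d(k\psi)=x\,dk-t\,d\omega=\ox\,dk$. Since
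$k\psi=\sqrt{3r}\,\Psi$, the value $\Psi_L(r)$ of $\Psi$ at this edge satisfies
\[
 \Psi_L+2r\Psi_L'=\ox\,(N+2rN'),\qquad\Psi_L(0)=0 .
\]
One integration by parts then gives
\[
 \int_{\rm lin}\Lambda=\la\int_0^\la\frac{\Psi_L'\,dr}{\sqrt{\la-r}}
 =\frac12\int_0^\la\frac{\ox\,(N+2rN')\,dr}{\sqrt{\la-r}} .
\]

The soliton edge borders still water, so $\rho_1=0$ and $\rho_2=\rho_3$ there.
Consequently $\Lambda=\sqrt\la\,d\Psi$ on this edge, and Eq.~(\ref{stokes}) gives
$\Psi$ at the point $\rho_2=\rho_3=\la$. At this point $P_n=\la^n$ and
$\psi=x-Vt$, while $d\psi=-t\,dV$ along the edge. We arrive at the {\it law of
motion of the soliton edge}:
\begin{equation}\label{poslaw}
\begin{gathered}
 t=-\frac{\psi'(\la)}{V'(\la)},\qquad x_R=V(\la)\,t+\psi(\la),\qquad
 V=1+\frac\la2-\frac{\la^2}{24}-\frac{191}{288}\la^3,\\
 \psi=\Big(1+\frac5{12}\la+\frac{19}{12}\la^2\Big)\frac1{2\sqrt\la}
 \int_0^\la\Big(1-\frac58r-\frac{1015}{384}r^2\Big)
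 \frac{\ox(r)\,dr}{\sqrt{\la-r}}+\mathcal N(\la).
\end{gathered}
\end{equation}
The amplitude of the leading soliton at this moment is $V^2-1$. The relative
error of $x_R-t$ is $O(\eps^3)$, compared with $O(\eps)$ in the KdV theory.

As an example, take the parabolic front $\ox=-\ell(c-1)^2$. The length $\ell$
only sets the scale, so we first put $\ell=16$, which gives
$\ox=-r^2+70r^4/27$. Then $A(z)=-8z^2/15$ and
$(\prt_2-\prt_3)\Psi^{(0)}=4\rho_{32}/15$. The integrals over $T_1$ of $\sqrt H$
times $\rho_2\rho_3\rho_{32}$, $\rho_2^2\rho_3\rho_{32}$ and
$\rho_2^2\rho_{32}^2$ are $1/105$, $37/11025$ and $16/11025$. Since $m/4<y<m/2$,
we get
\[
 \mathcal N=\frac8{15}\kappa C\la^4,\qquad
 C=\frac27-\frac{126}5\cdot\frac{37+\nu}{11025},\qquad 4<\nu<8 .
\]
In terms of $s=2(V-1)$, Eq.~(\ref{poslaw}) becomes
\[
 \psi=-\frac8{15}s^2\left[1+\frac s{21}
 +\Big(\frac{65}{2268}-\kappa C\Big)s^2\right].
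\]
Eliminating $s$ and restoring $\ell$, we find
\begin{equation}
 x_R=t+\frac{\ell\tau^2}{30}\Big(1-\frac\tau{21}+C_2\tau^2+\dots\Big),\qquad
 \tau=\frac{15t}{2\ell},
\end{equation}
where $C_2=\kappa C-187/7938$ lies between $0.054$ and $0.059$. The first term in
the parentheses is the self-similar KdV law \cite{gkm}. The large coefficients in
Eq.~(\ref{poslaw}) come from the parametrization (\ref{rho}), and they have
almost cancelled in physical variables.

For a localized hump with a smooth maximum $c_m$, the parameter $\la$ approaches
its largest value only as $t\to\infty$. Equation (\ref{poslaw}) thus applies at
every fixed value of $\eps t/\ell$, and only the front slope of the hump enters
it. The expansion is not uniform as $t\to\infty$, but the limiting velocity
follows directly from Eq.~(\ref{sigma}). A characteristic of the third family
enters the DSW with $\rho_3=r$. On its way to the soliton edge $\rho_2$ changes
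from $0$ to $r$, while $\rho_1$ remains zero in the leading order. It therefore
arrives with
\begin{equation}
 \la=r+\kappa\int_0^r\Omega_{32}\,d\rho_2=r+\kappa g_+r^3,\qquad
 g_+=\frac3{10}-\frac35\int_0^1m(1-m)\,y\,dm .
\end{equation}
The bounds (\ref{bounds}) give $0.280<g_+<0.285$. With $\Delta=c_m-1$, the
limiting velocity is
\begin{equation}\label{vR}
 v_R=1+2\Delta-\frac23\Delta^2+\frac{368g_+-26}{27}\Delta^3+O(\Delta^4).
\end{equation}
Setting $g_+=0$ here gives the expansion of the formula of Refs.~\cite{egs08,ik}.
The omitted term changes the cubic coefficient from $-0.96$ to about $2.9$.

This calculation also shows that no choice of variables can remove the terms with
$\kappa$. If $\sigma_3=0$ were integrable, the increment of $\rho_3$ would not
depend on the path. But on a path that follows the small-amplitude boundary to
$\rho_{31}=0$ and returns along the soliton boundary, the increment is
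$\frac25\kappa r^3$ [see Eq.~(\ref{n}) below], and $g_+\ne\frac25$.

\section{Negative pulse}

Now the soliton edge borders the simple wave, and we first find its motion
without expanding in the amplitude. Write its velocity as $V=2(c-1)+c\tal$, where
$\tal>1$. Congy {\it et al.} \cite{congy} showed that along a soliton
characteristic on the wave (\ref{simple}) one has, in our notation,
\begin{equation}\label{congy}
 -\frac{d\ln c}{d\tal}=\Gamma(\tal)\equiv
 \frac{2\tal\sqrt{\tal^2-1}-\operatorname{arccosh}\tal}
 {(3\tal^2+\tal+1)\sqrt{\tal^2-1}-3\tal\operatorname{arccosh}\tal}.
\end{equation}
The edge is born with $\tal=1$ at $c=1$, which fixes $c(\tal)$. Differentiating
Eq.~(\ref{simple}) along $dx=V\,dt$ gives $(V-v_+)\,dt-t\,dv_+=d\ox$. An
integrating factor $p$ is defined by $d\ln p=dV/(v_+-V)$, that is,
\begin{equation}
 \frac{d\ln p}{d\tal}=\frac{(2+\tal)\Gamma(\tal)-1}{\tal-1},\qquad
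 p\simeq\sqrt{\tal-1}\quad\text{as }\tal\to1 .
\end{equation}
The law of motion of the soliton edge is then
\begin{equation}\label{exactlaw}
 t=\frac1{c\,(\tal-1)\,p}\int_0^{\ox}p\,d\ox,\qquad x_R=(3c-2)\,t+\ox .
\end{equation}
The integral is taken along the initial profile, so the formula covers both
branches of a localized dip. For a dip of finite extent, $\tal\to1$ at large time
and $c\simeq1-(\tal-1)/2$, whence
\begin{equation}
 x_R\simeq t-\frac32\mathcal A^{2/3}t^{1/3},\qquad
 \mathcal A=\int p\big(c(x,0)\big)\,dx .
\end{equation}

The law of Ref.~\cite{ik} is obtained by replacing $\Gamma$ with
$(1+\tal+\tal^2)/[\tal(4-\tal)(1+\tal)]$. With $\delta=\tal-1$, that replacement
gives $2\Gamma=1-\delta/6+19\delta^2/36+\dots$, whereas Eq.~(\ref{congy}) gives
$2\Gamma=1-\delta/6-91\delta^2/60+\dots$. At a given $c$ the true velocity of the
edge is therefore larger by $\frac{736}{135}(1-c)^3$ in the leading order. The
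exponent $1/3$ is unchanged, but the integrand of $\mathcal A$ acquires the
factor $1-\frac{644}{135}(1-c)^2+\dots$.

This provides an independent check of Eq.~(\ref{sigma}). On the soliton edge
$\rho_1=r$ and $\rho_2=\rho_3\equiv n$. At $m=1$ we have
$\Omega_{31}=-\frac65\rho_{31}^2$, so $\sigma_3=0$ gives
\begin{equation}\label{n}
 n=-\tfrac25\kappa r^3 .
\end{equation}
The conjugate wave number rule is the analytic continuation of Eq.~(\ref{kr}) and
corresponds to $n=0$. The difference in velocity is thus
$n/2=\frac{64}5\kappa(1-c)^3$, which equals $\frac{736}{135}(1-c)^3$ precisely
for $\kappa=23/54$.

We turn to the small-amplitude edge. By Eq.~(\ref{exactlaw}), the value of $\Psi$
at the soliton edge is
\begin{equation}
 \Psi_R(r)=\Big(1-\frac5{24}r-\frac{203}{384}r^2\Big)
 \Big(\ox-\frac1p\int_0^{\ox}p\,d\ox\Big).
\end{equation}
Using $d\Psi_R=E_1dr+(E_2+E_3)\,dn$, we find on this edge
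\[
 \Lambda=\frac{(n-\la)\,d\Psi_R+(r-n)(E_2+E_3)\,dn}{\sqrt{r-\la}} .
\]
In the small second term we may put $E_2+E_3=-t/2=2\Psi_R'$. The numerator then
reduces to $(|\la|+7n)\,d\Psi_R$. On the small-amplitude edge $\rho_3=0$,
$\rho_1=\rho_2$ and $\Lambda=\sqrt{|\la|}\,d\Psi$. Equation (\ref{stokes})
therefore gives $\Psi$ at $\rho_1=\rho_2=\la<0$.

It is convenient to express the result through
$\varphi=k\psi=2\pi\Psi/\tL$. Along this edge $d\varphi=x\,dk-t\,d\omega$ and
$dx=\omega'(k)\,dt$, where $\omega=k(1+k^2/3)^{-1/2}$. We obtain the {\it law of
motion of the small-amplitude edge}:
\begin{equation}\label{neglaw}
\begin{gathered}
 t=-\frac{d^2\varphi/dk^2}{\omega''(k)},\qquad
 x_L=\omega'(k)\,t+\frac{d\varphi}{dk},\qquad
 k=\sqrt{3|\la|}\Big(1-\frac5{12}\la-\frac7{16}\la^2\Big),\\
 \varphi=\sqrt3\Big(1+\frac{35}{36}\la^2\Big)\int_0^\la
 \Big(|\la|-\frac{161}{135}r^3\Big)\frac{\Psi_R'(r)\,dr}{\sqrt{r-\la}}
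 +\sqrt{3|\la|}\,\mathcal N(\la).
\end{gathered}
\end{equation}
Its accuracy and range of validity are those of Eq.~(\ref{poslaw}). In the
leading order $\varphi=kA(\la)$, which is the KdV law \cite{ek,ikp}.

Finally, a characteristic of the first family enters the DSW with $\rho_1=r$ and
reaches the small-amplitude edge with
\begin{equation}
 \la=r+\kappa\int_0^r\Omega_{12}\,d\rho_2=r+\kappa g_-|r|^3,\qquad
 g_-=\frac35\int_0^1\frac{m(1-m)}y\,dm-\frac3{10}.
\end{equation}
The bounds (\ref{bounds}) give $0.62<g_-<0.78$. The limiting velocity
$v_L^{\rm IK}$ of Ref.~\cite{ik} corresponds to $\la=r$ at the minimum $c_m$ of
the dip. Since $\omega'\simeq1+3\la/2$, the corrected value is
\begin{equation}\label{vL}
 v_L=v_L^{\rm IK}+\frac{368}9\,g_-(1-c_m)^3+O\big((1-c_m)^4\big).
\end{equation}

\section{Conclusion}

We have obtained the trajectories of the two DSW edges that the method of
Ref.~\cite{ik} leaves undetermined: the soliton edge of an elevation,
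Eq.~(\ref{poslaw}), and the small-amplitude edge of a depression,
Eq.~(\ref{neglaw}). Both are given by quadratures for a general initial profile.
They go two orders beyond the KdV theory and contain the first effect of
non-integrability. The same effect changes the limiting velocities,
Eqs.~(\ref{vR}) and (\ref{vL}), and the law of motion of the soliton edge of a
depression, Eq.~(\ref{exactlaw}).

The last law holds at any amplitude as long as the edge remains a characteristic.
The other results are expansions in the amplitude. We have not found their
finite-amplitude form, and we have not compared them with numerical solutions of
the Serre equations. The relation (\ref{stokes}) uses only the form (\ref{sigma})
of the characteristic relations and the EPD property of $N,\tU,\tL$. It therefore
applies, with a different $\kappa$, to any other wave model whose modulation
equations can be brought to this form.

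\appendix*
\section{Derivation of properties (i) and (ii)}

We use the notation $e_i=\mu_i-\bmu$, $e_{ij}=e_i-e_j$, $G=\frac12\sum e_i^2$ and
$Z=e_1e_2e_3$. All reductions below rely on
\[
 e_i^3=Ge_i+Z,\qquad e_je_k=e_i^2-G,\qquad e_{jk}^2=4G-3e_i^2 .
\]

{\it Property (i).} Write Eq.~(\ref{exact}) with $\mu_0=-4$ as
$\prt_x\mu_i=\sum_jM_{ij}D\mu_j$. By scale invariance it is enough to calculate
at $\bmu=0$, where $w=1+z$ and $\Pi=(4+z)(z^3-Gz-Z)$. Let $\eta=\av z$ be the
exact average, and put
\[
 \Phi=-\tfrac15(2G\eta+3Z),\qquad \Phi_k=e_k\eta+e_k^2-\tfrac23G .
\]
In the leading order these coincide with the quantities in Eq.~(\ref{sigma}). The
identities $\av{\Pi'}=\av{2\Pi+z\Pi'}=0$ give, up to $O(\eps^4)$,
\[
 \av{z^2}=G/3+\Phi/12,\qquad\av{z^3}=(3G\eta+2Z)/5 .
\]
Keeping two orders in each quantity, we get $q_i=(1-e_i)/4$ and
\begin{align*}
 p_i&=4\Phi_i+e_i^2\eta-\tfrac8{15}G\eta+\tfrac15Z+\tfrac13Ge_i,\\
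 M_{ii}&=\frac12+\frac{2(\eta-e_i)+\frac32e_i\eta-\frac12G}{e_{ij}e_{ik}},\\
 M_{ij}&=-\frac{1-e_i/4}{e_{ij}e_{ik}}\left[\Phi_k+\tfrac94e_k^2\eta
 -\tfrac{67}{30}G\eta-\tfrac{11}{10}Z+\tfrac34Ge_k\right],\\
 M_{ii}-M_{jj}&=-\frac{6\Phi_k-\frac32\left[Ge_k+(3e_k^2-2G)\eta\right]}
 {e_{ij}e_{ik}e_{jk}} .
\end{align*}
The left eigenvectors $d\mu_i+\sum_jC_{ij}d\mu_j$ of $M$ satisfy
\[
 C_{ij}=\frac{M_{ij}+C_{ik}M_{kj}}{M_{ii}-M_{jj}}+O(\eps^3).
\]
The first iteration gives $C_{ij}=e_{jk}/6$. For $\bmu\ne0$ this term is divided
by the scale factor $1+\bmu/4$. The second iteration then gives
\[
 C_{ij}=\frac{e_{jk}}6\left[1-\frac\bmu4-\frac{e_i}{12}+\frac{10}3e_k
 +\frac{23}3\frac\Phi{\Phi_k}\right].
\]
On the other hand, Eq.~(\ref{rho}) yields $\prt\rho_i/\prt\mu_i=1+O(\eps^2)$ and
\[
 \frac{\prt\rho_i}{\prt\mu_j}=\frac{e_{jk}}6
 \left[1-\frac\bmu4+\frac{89}{36}e_i+\frac79e_k\right].
\]
The difference $\prt\rho_i/\prt\mu_j-C_{ij}$ equals
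$\frac{23}{54}e_{jk}(e_{ik}-3\Phi/\Phi_k)$, which is Eq.~(\ref{sigma}).

{\it Property (ii).} With $\gamma=35/27$, Eq.~(\ref{rho}) reads
$\rho_i=a_0+a_1e_i+a_2e_i^2$, where
\begin{align*}
 a_0&=\bmu+\gamma\bmu^3+\tfrac13G(1-\tfrac14\bmu)+(\gamma-\tfrac{25}{48})Z,\\
 a_1&=1+3\gamma\bmu^2+(\gamma+\tfrac{25}{144})G,\qquad
 a_2=-\tfrac14+(\tfrac1{16}+3\gamma)\bmu .
\end{align*}
Substitute $z=a_0+a_1\zeta+a_2\zeta^2$ in $\tL$, and $z=\bmu+\zeta$ in
Eq.~(\ref{QW}), where $Q=(1+\bmu/4)^3(1-G/4)+O(\eps^3)$. Both $\tL$ and $L$
become integrals of $(2/\sqrt3)\prod_i(\zeta-e_i)^{-1/2}$ over $(e_1,e_2)$, with
the respective weights
\begin{gather*}
 a_1^{-1/2}\left[1+\tfrac12a_2\zeta-\tfrac9{128}\zeta^2+\tfrac1{32}G
 -\tfrac34\gamma(\bmu+\zeta)^2\right],\\
 (1+\tfrac14\bmu)^{5/2}(1-\tfrac14G)\left[1-\tfrac18\zeta
 +\tfrac1{32}\bmu\zeta+\tfrac3{128}\zeta^2\right].
\end{gather*}
The terms linear in $\zeta$ in the two square brackets coincide, and the average
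of $\zeta^2$ is $G/3$. Hence
\begin{equation}\label{ratio}
 \tL/L=1-\tfrac58\bmu-\tfrac{1015}{384}\bmu^2-\tfrac{233}{288}G+O(\eps^3).
\end{equation}
Through third order, the mean $\overline\rho$ of the $\rho_i$ and the polynomials
$P_n$ are
\begin{gather*}
 \overline\rho=\bmu+\tfrac16G+\gamma\bmu^3+(2\gamma-\tfrac1{24})\bmu G
 +(\gamma-\tfrac{25}{48})Z,\\
 P_1=\tfrac32\overline\rho,\qquad
 P_2=\tfrac{15}8\overline\rho^{\,2}+\tfrac12G-\tfrac38Z,\qquad
 P_3=\tfrac{35}{16}\bmu^3+\tfrac74\bmu G+\tfrac12Z .
\end{gather*}
Substitution in Eq.~(\ref{NUL}) shows that $N$ equals the right-hand side of
Eq.~(\ref{ratio}), and that $\tU=\frac34\bmu N+O(\eps^4)$. Since
$V-1=\frac34\bmu+O(\eps^4)$, this is property (ii).

\end{document}
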